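\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cnj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Non-self-adjoint Hankel operators]{Non-self-adjoint Hankel operators,\\ Jordan structures and the inverse spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a normal operator with pure point spectrum is similar to a Hankel operator if and only if it is non-invertible, its kernel is trivial or infinite-dimensional, and the multiplicities of $\lambda$ and $-\lambda$ differ by at most one for every complex $\lambda$. More generally, the Jordan structures that a bounded Hankel operator can have at countably many non-zero eigenvalues of finite ascent are completely described. The only restriction is that, for each $k$, the numbers of Jordan blocks of size at least $k$ at $\lambda$ and at $-\lambda$ differ by at most one. In particular, the inverse eigenvalue problem for compact Hankel operators is solved, and finite rank Hankel operators are classified up to similarity. Continuous spectrum is also discussed. On the real line similarity leads to the same conditions as unitary equivalence, while in the plane a new obstruction appears.
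\end{abstract}
\maketitle

\section{Introduction}

A bounded operator $\Gamma$ on $\ell_2$ is \emph{Hankel} if $\Gamma S=S^*\Gamma$, where $S$ is the unilateral shift. Megretskii, Peller and Treil \cite{mpt} proved that a bounded \textbf{self-adjoint} operator on a separable Hilbert space, with multiplicity function $\nu$, is unitarily equivalent to a Hankel operator precisely when:
\begin{itemize}
\item it is non-invertible;
\item its kernel is trivial or infinite-dimensional;
\item $\nu(t)$ and $\nu(-t)$ differ by at most $2$ almost everywhere with respect to the spectral measure, and by at most $1$ almost everywhere with respect to its singular part.
\end{itemize}
Versions of this theorem under positivity assumptions were found by G\'erard and Pushnitski \cite{g-p}, Niemiec \cite{nie}, and Pushnitski and Treil \cite{p-t}. For non-self-adjoint Hankel operators there is a rich inverse theory of \emph{singular values} \cite{tre,g-g,gpt}, but much less is known about \emph{eigenvalues}. A non-zero Hankel operator cannot be nilpotent \cite{pow}, although it can be quasinilpotent \cite{meg,san}. Abakumov \cite{aba} showed that the non-zero eigenvalues of a finite rank Hankel operator can be prescribed together with their algebraic multiplicities. Mart\'{\i}nez-Avenda\~no and Treil \cite{m-t}, working with simple eigenvalues, showed that every compact set containing $0$ is the spectrum of a Hankel operator. On the other hand, it is shown in \cite{mpt} that the geometric multiplicities of $\lambda$ and $-\lambda$ differ by at most one for every Hankel operator.

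It is natural to ask for the complete list of restrictions, that is, for a non-self-adjoint counterpart of the theorem of \cite{mpt}. The appropriate relation here is similarity, because a normal Hankel operator is a scalar multiple of a self-adjoint one \cite[Section~4.4]{m-r}. We give the answer for point spectrum. For an operator $T$ with kernel $\NN(T)$ and range $\RR(T)$, a number $\lambda\in\CC$ and $k\geqslant1$, put
\[
E_k(T,\lambda)=\NN(T-\lambda)\cap\RR\bigl((T-\lambda)^{k-1}\bigr),\qquad w_k(T,\lambda)=\dim E_k(T,\lambda).
\]
The numbers $w_k(T,\lambda)\in\{0,1,\ldots,\infty\}$ are similarity invariants (the \emph{Weyr characteristic}). For a matrix, $w_k(T,\lambda)$ counts the Jordan blocks at $\lambda$ of size at least $k$.

\begin{Thm}\label{thm:main}
Let $T$ be a bounded operator on $H$ that is similar to the orthogonal sum of a finite matrix and a diagonal operator. Then the following are equivalent:
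\begin{enumerate}[\upshape(i)]
\item $T$ is similar to a Hankel operator;
\item all of the following hold:
\begin{itemize}
\item[$(\alpha)$] $T$ is non-invertible;
\item[$(\beta)$] $\NN(T^2)=\NN(T)$, and this space is trivial or infinite-dimensional;
\item[$(\gamma)$] $w_k(T,\lambda)\leqslant w_k(T,-\lambda)+1$ for all $k\geqslant1$ and $\lambda\neq0$.
\end{itemize}
\end{enumerate}
If $T$ itself is diagonal and satisfies \textup{(ii)}, the similarity can be chosen to differ from a unitary operator by an operator of arbitrarily small trace norm.
\end{Thm}

The theorem covers all finite rank operators and all normal operators with pure point spectrum, in particular all compact normal operators. It follows from a more general result, in which infinitely many Jordan blocks are allowed.

\begin{Def}
A \emph{Jordan datum} is a family of numbers $w_k(\lambda)\in\{0,1,\ldots,\infty\}$, indexed by $k\geqslant1$ and $\lambda\in\CC\setminus\{0\}$, such that
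\begin{itemize}
\item for each $\lambda$ the sequence $w_1(\lambda),w_2(\lambda),\ldots$ is non-increasing and eventually zero;
\item the set $\Lambda=\{\lambda\colon w_1(\lambda)>0\}$ is bounded and at most countable.
\end{itemize}
A \emph{cell} with eigenvalue $\mu$ is an operator on a finite-dimensional Hilbert space that is similar to a single Jordan block with eigenvalue $\mu$.
\end{Def}

\begin{Thm}\label{thm:data}
For a Jordan datum the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item some Hankel operator $\Gamma$ satisfies $w_k(\Gamma,\lambda)=w_k(\lambda)$ for all $k\geqslant1$ and $\lambda\ne0$;
\item $w_k(\lambda)\leqslant w_k(-\lambda)+1$ for all $k\geqslant1$ and $\lambda\neq0$.
\end{enumerate}
If \textup{(ii)} holds and $\eps>0$, then $\Gamma$ can be found in the form
\begin{equation}\label{eq:form}
\Gamma=W\Bigl(0\oplus\bigoplus_iB_i\Bigr)W^{-1},\qquad \|W-I\|_1+\sum_i\|B_i-\mu_i\|_1<\eps,
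\end{equation}
where each $B_i$ is a cell with eigenvalue $\mu_i\in\Lambda$. The zero summand can always be made infinite-dimensional. If $0$ lies in the closure of $\Lambda$, it can instead be made absent.
\end{Thm}

The Weyr characteristic of a compact operator is always a Jordan datum. So we obtain the solution of the inverse eigenvalue problem for compact Hankel operators.

\begin{Cor}\label{cor:comp}
For a compact operator $T$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item there is a compact Hankel operator with the same non-zero eigenvalues as $T$ and the same Jordan blocks at each of them;
\item $T$ satisfies condition $(\gamma)$.
\end{enumerate}
If $T$ belongs to the Schatten class $\mathfrak S_p$, $1\leqslant p<\infty$, the Hankel operator can be chosen in that class.
\end{Cor}

The two halves of our last result show that continuous spectrum behaves differently on the line and in the plane.

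\begin{Thm}\label{thm:cont}
Let $T$ be a normal operator on $H$ that is similar to a Hankel operator.
\begin{enumerate}[\upshape(I)]
\item If $T$ is self-adjoint, it is unitarily equivalent to a Hankel operator.
\item Suppose the spectrum of $T$ lies in $\{0\}\cup E$, where $E$ is compact and disjoint from $-E$. Let $\sigma$ be a non-zero finite positive measure on $E$, absolutely continuous with respect to the spectral measure of $T$. Then
\[\iint|z-\zeta|^{-1}\,d\sigma(z)\,d\sigma(\zeta)=\infty.\]
In particular, the spectral measure of $T$ is singular with respect to area.
\end{enumerate}
\end{Thm}

Thus no bound on differences of multiplicities can characterize all normal operators similar to Hankel operators (Example~\ref{exm:disc}). We do not obtain such a characterization.

As in \cite{obe,tre,mpt}, Hankel operators will be produced from a Lyapunov-type equation of linear systems theory. An induction that places new poles ever closer to the unit circle is in the spirit of \cite{m-t}. The difficulty is that a prescribed Jordan structure is destroyed by generic perturbations, and that the equation is singular when both $\lambda$ and $-\lambda$ are eigenvalues. We overcome this by an exact algebraic operation that attaches one Jordan block to a given system, at one of two possible `ends'. It turns out that one of the ends is available whenever $(\gamma)$ requires it.

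Section~2 contains the necessary conditions. The gluing operation is introduced in Section~3. In Section~4 we prove Theorems \ref{thm:main} and \ref{thm:data} and Corollary~\ref{cor:comp}. Section~5 is devoted to Theorem~\ref{thm:cont}.

\subsection*{Notation and terminology}
Operators are bounded, and $H$ is a separable infinite-dimensional complex Hilbert space. An operator is \emph{diagonal} if it has an orthonormal basis of eigenvectors. The trace norm is denoted by $\|\cdot\|_1$. An operator on a closed subspace is extended by zero when necessary.

We identify $x=(x_n)_{n\geqslant0}\in\ell_2$ with the function $\sum x_n\zeta^n$ in the Hardy space. Inner products are written $\scal{\cdot}{\cdot}$. We also use the \emph{bilinear} form $(x,y)=\sum x_ny_n$, and $x\otimes y$ is the operator $z\mapsto(z,y)x$. Every Hankel operator satisfies $(\Gamma x,y)=(x,\Gamma y)$. For $-1<r<1$ we set
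\[f_r=\sqrt{1-r^2}\,(1,r,r^2,\ldots),\]
which is the normalized reproducing kernel at $r$.

\section{Jordan chains of Hankel operators}

In this section $\Gamma$ is an arbitrary Hankel operator. The first lemma is known; its last assertion is the observation behind Power's theorem \cite{pow}.

\begin{Lem}\label{lem:ker}
$\Gamma$ is non-invertible, $\NN(\Gamma)$ is trivial or infinite-dimensional, and $\NN(\Gamma^2)=\NN(\Gamma)$.
\end{Lem}
\begin{proof}
We have $\Gamma S^nf_0=S^{*n}\Gamma f_0\to0$, so $\Gamma$ is non-invertible. Its kernel is invariant under $S$, which has no eigenvalues. This gives the second claim. Finally, let $y=\Gamma x$ and $\Gamma y=0$. Then $(y,S^ny)=(x,\Gamma S^ny)=0$ for all $n\geqslant0$. These numbers are the Fourier coefficients, with indices $\pm n$, of the integrable function $y(\zeta)y(\bar\zeta)$ on the unit circle. So this function vanishes. A non-zero function in the Hardy space is non-zero almost everywhere, hence $y=0$.
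\end{proof}

For $-1<r<1$ let $V_r=(S-r)(I-rS)^{-1}$ be multiplication by a Blaschke factor. It is a pure isometry with a real matrix, and
\[V_rV_r^*=I-f_r\otimes f_r,\qquad \Gamma V_r=V_r^*\Gamma.\]
Put $C_r=V_r+V_r^*$ and $D_r=V_r-V_r^*$. The operator $D_r$ is one-to-one. Indeed, $V_rx=V_r^*x$ gives $\|V_r^*x\|=\|x\|$, so $x=V_rV_r^*x=V_r^2x$ and $x=0$.

\begin{Lem}\label{lem:comm}
Let $p_r=V_r\Gamma f_r$ and $F_r=f_r\otimes p_r-p_r\otimes f_r$. Then
\[\Gamma C_r-C_r\Gamma=F_r,\qquad\Gamma D_r+D_r\Gamma=-F_r,\qquad\|F_r\|_1\leqslant2\|\Gamma\|.\]
\end{Lem}
\begin{proof}
We have $V_r^*\Gamma V_r^*=\Gamma V_rV_r^*=\Gamma-(\Gamma f_r)\otimes f_r$. Multiplying on the left by $V_r$ gives $\Gamma V_r^*-V_r\Gamma=F_r$. Combine this with $\Gamma V_r-V_r^*\Gamma=0$.
\end{proof}

The case $k=1$ of the next theorem is in \cite{mpt}. The freedom to choose $r$ is what allows us to treat every $k$.

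\begin{Thm}\label{thm:nec}
For all $k\geqslant1$ and $\lambda\in\CC$ we have $w_k(\Gamma,\lambda)\leqslant w_k(\Gamma,-\lambda)+1$.
\end{Thm}
\begin{proof}
We work with polynomials in $t$, and $\equiv$ denotes congruence modulo $t^k$. Call a polynomial $x=x(t)$ with coefficients in $\ell_2$ a \emph{chain} at $\lambda$ if $(\Gamma-\lambda-t)x\equiv0$. The space $E_k(\Gamma,\lambda)$ consists exactly of the values $x(0)$ of such chains.

We may assume that there is a chain $y$ at $\lambda$ with $y(0)\ne0$. Choose $r$ with $(y(0),f_r)\neq0$, and omit the index $r$. The scalar polynomial $(y,f)$ is then invertible modulo $t^k$.

Let $x$ be a chain at $\lambda$ with $(x(0),f)=0$. Subtracting $q(t)y$ for a suitable scalar polynomial $q$ with $q(0)=0$, we arrange that $(x,f)\equiv0$ without changing $x(0)$. Then $Fx\equiv(x,p)f$, and Lemma~\ref{lem:comm} gives
\[(x,p)(f,y)\equiv(Fx,y)=(Cx,\Gamma y)-(C\Gamma x,y)\equiv0.\]
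Hence $(x,p)\equiv0$ and $Fx\equiv0$. Consequently,
\[(\Gamma+\lambda+t)Dx=-D(\Gamma-\lambda-t)x-Fx\equiv0,\]
so $Dx(-t)$ is a chain at $-\lambda$. Thus the one-to-one operator $D$ maps a subspace of codimension one in $E_k(\Gamma,\lambda)$ into $E_k(\Gamma,-\lambda)$.
\end{proof}

\section{Systems and their gluing}

\begin{Def}
A \emph{system} of order $N\geqslant0$ is a quadruple $\Sigma=(X,A,b,c)$ consisting of two complex $N\times N$ matrices, a column and a row, such that
\begin{equation}\label{eq:sys}
AX+XA=-bc.
\end{equation}
It is \emph{similar} to $(GXG^{-1},GAG^{-1},Gb,cG^{-1})$ for every invertible $G$. It is \emph{stable} if $X$ is invertible and $A$ has $N$ distinct eigenvalues $-a_1,\ldots,-a_N$ with $\operatorname{Re}a_j>0$. The numbers $a_j$ are its \emph{exponents}.
\end{Def}

In systems theory $X$ is known as the cross Gramian \cite{f-n}. For $a>0$ put $\phi_a=f_{(1-a)/(1+a)}$. Then $\phi_a\otimes\phi_a$ is both a Hankel operator and an orthogonal projection, and
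\[(\phi_a,\phi_{a'})=\frac{2\sqrt{aa'}}{a+a'}.\]
To a stable system with positive exponents we assign the Hankel operator $\Gamma_\Sigma$ and the $N$-dimensional space $K_\Sigma$ given by
\begin{equation}\label{eq:Gamma}
\Gamma_\Sigma=\sum_{j=1}^Ng_j\,\phi_{a_j}\otimes\phi_{a_j},\qquad g_j=\tr(\Pi_jX),\qquad K_\Sigma=\lin\{\phi_{a_1},\ldots,\phi_{a_N}\}.
\end{equation}
Here $\Pi_j$ is the spectral idempotent of $A$ at $-a_j$. Clearly $\Gamma_\Sigma$ maps into $K_\Sigma$ and vanishes on $K_\Sigma^\perp$.

\begin{Lem}\label{lem:sys}
Let $\Sigma$ be stable.
\begin{enumerate}[\upshape(a)]
\item $\Sigma$ is similar to its transpose $(X^T,A^T,c^T,b^T)$.
\item $c$ does not annihilate any non-zero invariant subspace of $A$.
\item If the exponents are positive, $\Gamma_\Sigma|K_\Sigma$ is similar to $X$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $A$ is diagonal. Then \eqref{eq:sys} reads $X_{ij}=b_ic_j/(a_i+a_j)$. Since $X$ is invertible, all $b_i$ and $c_j$ are non-zero, which gives (b). A diagonal similarity now makes $c=b^T$, and then $X=X^T$. This gives (a). Finally, put $\gamma_j=b_j/\sqrt{2a_j}$. Then $g_j=\gamma_j^2$ and $X_{ij}=\gamma_i\gamma_j(\phi_{a_i},\phi_{a_j})$. So $X$ is the matrix of $\Gamma_\Sigma|K_\Sigma$ in the basis $(\gamma_j\phi_{a_j})$.
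\end{proof}

\begin{Def}
A stable system $\Sigma$ with positive exponents $a=(a_1,\ldots,a_N)$ is \emph{regular} if there is a holomorphic family of systems
\[\Sigma(z)=(X,A(z),b(z),c(z)),\]
defined for $z$ near $a$ in $\CC^N$, such that $\Sigma(a)=\Sigma$ and $\Sigma(z)$ has exponents $z_1,\ldots,z_N$. Note that $X$ does not depend on $z$. The system of order $0$ is regular.
\end{Def}

For a stable system put $u=cA^{-1}$ and $v=A^{-1}b$. Then \eqref{eq:sys} gives
\begin{equation}\label{eq:flat}
A^{-1}X+XA^{-1}=-vu.
\end{equation}
So $\Sigma^\flat=(X,A^{-1},v,u)$ is a stable system with exponents $1/a_j$, and $\Sigma^{\flat\flat}=\Sigma$. If $\Sigma$ is regular, so is $\Sigma^\flat$. Let $\Theta$ be the unitary operator $(x_n)\mapsto((-1)^nx_n)$. Since $\phi_{1/a}=\Theta\phi_a$, we have
\begin{equation}\label{eq:Theta}
\Gamma_{\Sigma^\flat}=\Theta\Gamma_\Sigma\Theta,\qquad K_{\Sigma^\flat}=\Theta K_\Sigma.
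\end{equation}
Passing to $\Sigma^\flat$ interchanges the two ends mentioned in the introduction.

We call a stable system \emph{open} at $\mu\ne0$ if either $\mu$ is not an eigenvalue of $X$, or $u$ does not vanish identically on $\NN(X+\mu)$.

\begin{Lem}\label{lem:open}
Let $\Sigma$ be stable, $\mu\neq0$ and $n\geqslant1$.
\begin{enumerate}[\upshape(a)]
\item If $w_1(X,\mu)\leqslant w_1(X,-\mu)$, then $\Sigma$ or $\Sigma^\flat$ is open at $\mu$.
\item If $\Sigma$ is open at $\mu$ and all Jordan blocks of $X$ at $-\mu$ have size at least $n$, then there are a row $u'$ and a column $v'$ such that
\begin{equation}\label{eq:div}
u=u'(X-\mu)^n,\qquad v=(X-\mu)^nv'.
\end{equation}
\end{enumerate}
\end{Lem}
\begin{proof}
Both claims are trivial if $X-\mu$ is invertible. So put $E_\pm=\NN(X\mp\mu)$ and assume that $E_+\ne\{0\}$.

(a) Suppose that neither system is open at $\mu$. This means that both $u$ and $c$ vanish on $E_-$. By \eqref{eq:sys} and \eqref{eq:flat}, both $A$ and $A^{-1}$ map $E_-$ into $E_+$. Since $\dim E_+\leqslant\dim E_-$, we get $AE_-=A^{-1}E_-=E_+$. Hence $E_-+E_+$ is invariant under $A$. The row $c$ vanishes on $E_-$, and also on $E_+=A^{-1}E_-$ because $u$ vanishes on $E_-$. This contradicts Lemma~\ref{lem:sys}(b).

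(b) Take $x_0\in E_-$ with $ux_0\ne0$. The assumption on the sizes of the blocks provides a vector polynomial $x(t)$ with $x(0)=x_0$ and $(X+\mu+t)x(t)\equiv0$ modulo $t^n$. Multiplying it by a scalar polynomial, we may assume that $ux(t)\equiv1$. For $y(t)=-A^{-1}x(t)=\sum y_jt^j$, equation \eqref{eq:flat} gives
\[(X-\mu-t)y(t)=A^{-1}(X+\mu+t)x(t)+vux(t)\equiv v.\]
Thus $(X-\mu)y_0=v$ and $(X-\mu)y_j=y_{j-1}$ for $0<j<n$. Hence $v=(X-\mu)^ny_{n-1}$. By Lemma~\ref{lem:sys}(a), the transpose of $\Sigma$ satisfies the same hypotheses. Applying what we have proved to it gives $u'$.
\end{proof}

Suppose that \eqref{eq:div} holds, and let $\Delta=(Y,A_0,b_0,c_0)$ be any system with $(Y-\mu)^n=0$. Define
\[
Q=\sum_{j=0}^{n-1}(Y-\mu)^jb_0u'(X-\mu)^{n-1-j},\qquad P=\sum_{j=0}^{n-1}(X-\mu)^{n-1-j}v'c_0(Y-\mu)^j,
\]
and put $L=\begin{pmatrix}I&0\\Q&I\end{pmatrix}$ and $R=\begin{pmatrix}I&P\\0&I\end{pmatrix}$.

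\begin{Lem}\label{lem:glue}
The quadruple
\[\Sigma\#\Delta=\Bigl(X\oplus Y,\ L(A\oplus A_0)R,\ L\begin{pmatrix}b\\b_0\end{pmatrix},\ (c\ \ c_0)R\Bigr)\]
is a system. Its second matrix has determinant $\det A\cdot\det A_0$.
\end{Lem}
\begin{proof}
The sums defining $Q$ and $P$ telescope to $YQ-QX=-b_0u$ and $PY-XP=-vc_0$. Therefore
\[
L^{-1}(X\oplus Y)L=\begin{pmatrix}X&0\\-b_0u&Y\end{pmatrix},\qquad R(X\oplus Y)R^{-1}=\begin{pmatrix}X&-vc_0\\0&Y\end{pmatrix}.
\]
Multiply the required identity by $L^{-1}$ on the left and by $R^{-1}$ on the right. It becomes
\[
\begin{pmatrix}XA+AX&-Avc_0\\-b_0uA&YA_0+A_0Y\end{pmatrix}=-\begin{pmatrix}bc&bc_0\\b_0c&b_0c_0\end{pmatrix},
\]
which is true. The last claim holds because $\det L=\det R=1$.
\end{proof}

We will use the following systems $\Delta$. For $\kappa=(\kappa_1,\ldots,\kappa_m)\in\CC^m$, let $Z$ be the $m\times m$ matrix with $\kappa_2,\ldots,\kappa_m$ just below the diagonal and zeros elsewhere. Put
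\begin{gather*}
Y=\mu+Z,\qquad b_0=(\kappa_1,0,\ldots,0)^T,\qquad c_0=(\kappa_1,\ldots,\kappa_m),\\
A_0=\sum_{i,j=0}^{m-1}\binom{i+j}{i}(-2\mu)^{-i-j-1}Z^ib_0c_0Z^j,
\end{gather*}
and $\Delta_m(\kappa)=(Y,A_0,b_0,c_0)$.

\begin{Lem}\label{lem:cell}
$\Delta_m(\kappa)$ is a system. If all $\kappa_j$ are non-zero, then $Y$ is a cell and $A_0$ is invertible.
\end{Lem}
\begin{proof}
The scalars in the definition of $A_0$ are the Taylor coefficients of the function $-1/(2\mu+s+t)$ of two variables. Since $Z^m=0$, this gives $YA_0+A_0Y=-b_0c_0$. If all $\kappa_j\ne0$, the columns $Z^ib_0$ form a basis, and so do the rows $c_0Z^j$, where $0\leqslant i,j<m$. It remains to recall that the Pascal matrix $\bigl[\binom{i+j}{i}\bigr]$ has determinant $1$.
\end{proof}

For a system $\Sigma$ let $\Sigma^+=\bigl(X\oplus\mu,\,A\oplus0,\,\binom b0,\,(c\ \ 0)\bigr)$. Directly from the formulas, for $1\leqslant m\leqslant n$,
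\begin{equation}\label{eq:deg}
\Sigma\#\Delta_m(\kappa_1,\ldots,\kappa_{m-1},0)=\bigl(\Sigma\#\Delta_{m-1}(\kappa_1,\ldots,\kappa_{m-1})\bigr)^+,
\end{equation}
where $\Sigma\#\Delta_0=\Sigma$.

\section{Hankel operators with prescribed Jordan structure}

We begin with a lemma on matrices. Let $d(M,Y)$ be the dimension of the space of solutions $Z$ of $YZ=ZM$. It equals the sum of $\min(k,l)$ over all pairs formed by a Jordan block of $M$, of size $k$, and a Jordan block of $Y$, of size $l$, with the same eigenvalue. In particular, $d(M,Y)=d(Y,M)$.

\begin{Lem}\label{lem:split}
Let a sequence of matrices $M_s$ converge to $M\oplus Y$. Suppose that $M_s$ is similar to $M\oplus Y_s'$, where $d(M,Y_s')=d(M,Y)$. Then for large $s$
\[M_s=W_s(M\oplus Y_s)W_s^{-1},\]
where $W_s\to I$, $Y_s\to Y$, and $Y_s$ is similar to $Y_s'$.
\end{Lem}
\begin{proof}
The linear maps $Z\mapsto M_sZ-ZM$ converge, and their kernels have the same dimension as the kernel of the limit. So the orthogonal projections onto these kernels converge to the projection onto the latter. Thus there are $Z_s\to\binom I0$ with $M_sZ_s=Z_sM$. In the same way, there are $Z_s'\to(I\ \ 0)$ with $Z_s'M_s=MZ_s'$.

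The product $Z_s'Z_s$ tends to $I$ and commutes with $M$. Multiplying $Z_s'$ on the left by its inverse, we may assume that $Z_s'Z_s=I$. Then $Z_sZ_s'$ is an idempotent that commutes with $M_s$. The block row
\[W_s=\Bigl(Z_s\quad(I-Z_sZ_s')\tbinom0I\Bigr)\]
tends to $I$, and $W_s^{-1}M_sW_s$ has the form $M\oplus Y_s$. Clearly $Y_s\to Y$. Uniqueness of the Jordan form shows that $Y_s$ is similar to $Y_s'$.
\end{proof}

The next result is the main step. Its last part will be used to make the kernel trivial, and there it is essential that $\delta$ does not depend on $n$.

\begin{Pro}\label{pro:step}
Let $\Sigma$ be a regular system with exponents $a_1,\ldots,a_N$, and let $\eps>0$. Suppose that $\mu\ne0$ and $n\geqslant1$ satisfy
\begin{itemize}
\item[$(\star)$] $w_1(X,\mu)\leqslant w_1(X,-\mu)$, and all Jordan blocks of $X$ at $\mu$ and at $-\mu$ have size at least $n$.
\end{itemize}
Then there is a regular system $\Sigma'$ with exponents $a_1,\ldots,a_N,a_{N+1},\ldots,a_{N+n}$ such that:
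\begin{enumerate}[\upshape(a)]
\item $\Gamma_{\Sigma'}=W(\Gamma_\Sigma+B)W^{-1}$, where $B$ is a cell on $K_{\Sigma'}\ominus K_\Sigma$ with eigenvalue $\mu$ and $\|B-\mu\|_1<\eps$ on that space, while $W$ preserves $K_{\Sigma'}$, is the identity on $K_{\Sigma'}^\perp$ and satisfies $\|W-I\|_1<\eps$;
\item $\sum_{j>N}\min(a_j,1/a_j)<\eps$.
\end{enumerate}
Moreover, there is $\delta>0$, depending only on $\Sigma$ and $\eps$, such that for $0<|\mu|<\delta$ and every $n\geqslant1$ one can achieve \textup{(a)} together with $a_{N+1}\in[1,2]$ in place of \textup{(b)}.
\end{Pro}
\begin{proof}
By \eqref{eq:Theta}, the assertion (a)--(b) for $\Sigma$ is equivalent to the same assertion for $\Sigma^\flat$. So, by Lemma~\ref{lem:open}(a), we may assume that $\Sigma$ is open at $\mu$. Let $\Sigma(z)$ be the family from the definition of regularity. For $z$ near $a=(a_1,\ldots,a_N)$ the system $\Sigma(z)$ is stable and open at $\mu$. Hence \eqref{eq:div} holds for it. Since $X$ is constant, $u'(z)$ and $v'(z)$ can be obtained from $u(z)$ and $v(z)$ by fixed linear maps, and so they are holomorphic. We get holomorphic families of systems
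\[\Sigma_m(z,\kappa)=\Sigma(z)\#\Delta_m(\kappa)\qquad(\kappa\in\CC^m,\ 0\leqslant m\leqslant n).\]

Call a point $p=(z,\kappa)\in\CC^{N+m}$ \emph{good} if:
\begin{itemize}
\item all $\kappa_j$ are non-zero;
\item $\Sigma_m(p)$ is stable with positive exponents, the first $N$ of which are $a_1,\ldots,a_N$;
\item the exponents, as holomorphic functions of the parameters, have non-zero Jacobian at $p$.
\end{itemize}
At a good point $\Sigma_m(p)$ is regular. Indeed, the exponents can be taken as local coordinates, and a diagonal similarity depending holomorphically on $\kappa$ makes the matrix $X\oplus Y$ constant.

By induction on $m$ we construct good points $p_m$ such that $\Sigma_m(p_m)$ satisfies (a) and (b) with a cell of size $m$. We denote that cell by $B_m$ and the corresponding similarity by $W_m$. For $m=0$ take $p_0=a$. Suppose that $p_{m-1}$ has been found, where $1\leqslant m\leqslant n$. Put $l=N+m$, and write the parameters of $\Sigma_m$ as $(p,\xi)$, where $\xi=\kappa_m$.

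\emph{Choice of the parameters.} By \eqref{eq:deg}, $\Sigma_m(p,0)=\Sigma_{m-1}(p)^+$. Near $(p_{m-1},0)$ the eigenvalues of the second matrix of $\Sigma_m$ are therefore simple, and they are holomorphic functions $-\alpha_1,\ldots,-\alpha_l$. For $\xi=0$ we have $\alpha_l=0$, and the remaining $\alpha_j$ are the exponents of $\Sigma_{m-1}(p)$. Let $a_1,\ldots,a_{l-1}$ be their values at $p_{m-1}$. The implicit function theorem gives a holomorphic curve $p(\xi)$ with $p(0)=p_{m-1}$ and
\[\alpha_j(p(\xi),\xi)=a_j\qquad(j<l).\]
The function $\psi(\xi)=\alpha_l(p(\xi),\xi)$ vanishes at $0$. By Lemmas \ref{lem:glue} and \ref{lem:cell}, it does not vanish for small $\xi\neq0$. So $\psi$ is an open map, and there are non-zero $\xi_s\to0$ with
\[\tau_s:=\psi(\xi_s)>0,\qquad\psi'(\xi_s)\neq0.\]
The Jacobian of $(\alpha_1,\ldots,\alpha_l)$ at $(p(\xi_s),\xi_s)$ is $\psi'(\xi_s)$ times the Jacobian of $(\alpha_1,\ldots,\alpha_{l-1})$ with respect to $p$. Hence these points are good for large $s$. Also $\tau_s\to0$, so (b) persists.

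\emph{Behaviour of the Hankel operators.} Let $\Gamma'$ and $K'$ be the operator and the space assigned to $\Sigma_{m-1}(p_{m-1})$. The Hankel operator of $\Sigma_m(p(\xi_s),\xi_s)$ is
\[\Gamma_s=\sum_{j<l}g_j(s)\,\phi_{a_j}\otimes\phi_{a_j}+g_l(s)\,\phi_{\tau_s}\otimes\phi_{\tau_s}.\]
The spectral idempotents in \eqref{eq:Gamma} are continuous at $(p_{m-1},0)$. So, by \eqref{eq:deg}, the numbers $g_j(s)$ with $j<l$ tend to the coefficients of $\Gamma'$, and $g_l(s)\to\mu$.

Let $e_s$ be the normalized component of $\phi_{\tau_s}$ orthogonal to $K'$. As $\tau_s\to0$, we have $(\phi_{\tau_s},\phi_{a_j})\to0$ for $j<l$, and hence $\|e_s-\phi_{\tau_s}\|\to0$. Identify $K'\oplus\CC e_s$ with $K'\oplus\CC$. The restriction of $\Gamma_s$ to this space then tends to $(\Gamma'|K')\oplus\mu$.

Put $M=\Gamma_\Sigma|K_\Sigma$. After conjugation by $W_{m-1}$, the above restrictions tend to $M\oplus(B_{m-1}\oplus\mu)$. By Lemmas \ref{lem:sys}(c) and \ref{lem:cell}, each of them is similar to $M\oplus J$, where $J$ is the Jordan block of size $m$ at $\mu$. All blocks of $M$ at $\mu$ have size at least $n\geqslant m$, so
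\[d(M,J)=m\,w_1(X,\mu)=d(M,B_{m-1}\oplus\mu).\]
Lemma~\ref{lem:split} now gives (a), with $W_m$ as close as we wish to $W_{m-1}$ and with a cell $B_m$ as close as we wish to $B_{m-1}\oplus\mu$. The strict inequalities in (a) persist for large $s$. This completes the induction, and we take $\Sigma'=\Sigma_n(p_n)$.

\emph{Small eigenvalues.} For small $|\mu|$, neither $\mu$ nor $-\mu$ is an eigenvalue of $X$. Then $(\star)$ holds for every $n$, and all $\Sigma(z)$ are open at $\mu$. We change only the choice of $p_1$. The family $\Sigma_1(z,\kappa_1)$ is built from
\[Q=\kappa_1u(z)(X-\mu)^{-1},\qquad P=\kappa_1(X-\mu)^{-1}v(z),\qquad A_0=-\kappa_1^2/(2\mu),\]
so it does not depend on $n$. Fix $a_*\in[1,2]\setminus\{a_1,\ldots,a_N\}$ and substitute $\mu=\eta^2$ and $\kappa_1=\eta\sqrt{2\zeta}$, so that $A_0=-\zeta$. The resulting system is holomorphic in $(z,\zeta,\eta)$ near $(a,a_*,0)$. For $\eta=0$ its two matrices are $X\oplus0$ and $A(z)\oplus(-\zeta)$.

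By the implicit function theorem, for all small $\eta$ we can choose $(z,\zeta)$, tending to $(a,a_*)$ as $\eta\to0$, so that the second matrix has the eigenvalues $-a_1,\ldots,-a_N,-a_*$, with non-zero Jacobian in $(z,\zeta)$. For $\eta\neq0$ this is a good point. As $\eta\to0$, the numbers $g_1,\ldots,g_N$ tend to the coefficients of $\Gamma_\Sigma$, and $g_{N+1}\to0$. So, on the fixed space $K_\Sigma+\CC\phi_{a_*}$, the Hankel operators tend to $M\oplus0$. They are similar to $M\oplus\mu$, and $d(M,\mu)=d(M,0)=0$.

By Lemma~\ref{lem:split}, (a) holds with $B_1=\mu$ whenever $0<|\mu|<\delta$, where $\delta$ depends only on $\Sigma$ and $\eps$. The steps $m=2,\ldots,n$ are carried out as before, with (b) ignored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
By Theorem~\ref{thm:nec}, (i) implies (ii). Assume (ii).

\emph{Ordering the blocks.} For every pair $\{\lambda,-\lambda\}$ that meets $\Lambda$, we form a finite or infinite list of entries $(\mu,n)$ with $\mu=\pm\lambda$. Let $k$ decrease to $1$ from the largest index with $w_k(\lambda)+w_k(-\lambda)>0$. When round $k$ begins, the list has $w_{k+1}(\lambda)$ entries with eigenvalue $\lambda$ and $w_{k+1}(-\lambda)$ entries with eigenvalue $-\lambda$. In that round we append entries $(\pm\lambda,k)$ until these two counts reach $w_k(\lambda)$ and $w_k(-\lambda)$. We always increase a count that does not exceed the other one.

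This is possible. The two counts never differ by more than one. If they differ and the smaller one has reached its target, then by (ii) so has the larger one. If one of $w_k(\pm\lambda)$ is infinite, both are; then round $k$ continues forever and completes the list. In every case the sizes in the list are non-increasing, and
\begin{equation}\label{eq:count}
w_j(\mu)\text{ is the number of entries }(\mu,n)\text{ with }n\geqslant j.
\end{equation}
Merge all the lists into a single sequence $(\mu_i,n_i)$, keeping the order within each list.

\emph{The construction.} Fix numbers $\eps_i>0$ with a small sum. Start from the system $\Sigma^{(0)}$ of order $0$. Obtain $\Sigma^{(i)}$ from $\Sigma^{(i-1)}$ by Proposition~\ref{pro:step}, applied with $\mu_i$, $n_i$ and $\eps_i$. The Jordan blocks of the first matrix of $\Sigma^{(i-1)}$ are those given by the preceding entries, so $(\star)$ holds by the choice of the lists.

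Let $B_i$ and $U_i$ be the cell and the similarity produced at step $i$. The cells act on mutually orthogonal subspaces, and by induction
\[\Gamma_{\Sigma^{(i)}}=(U_i\cdots U_1)(B_1+\dots+B_i)(U_i\cdots U_1)^{-1}.\]
The products $U_i\cdots U_1$ converge in norm to an operator $W$ with $\|W-I\|_1\leqslant\exp(\sum\eps_i)-1<1$. The cells are uniformly bounded because $\Lambda$ is bounded. Hence $\Gamma_{\Sigma^{(i)}}$ converges strongly to an operator $\Gamma$ of the form \eqref{eq:form}, and $\Gamma$ is Hankel as a strong limit of Hankel operators. (If the sequence is finite, we simply stop.)

Let $\lambda\ne0$ and $B=0\oplus\bigoplus B_i$. Consider the lines $\NN(B_i-\lambda)$ with $\mu_i=\lambda$ and $n_i\geqslant k$. The space $E_k(B,\lambda)$ contains their algebraic sum and is contained in its closure. So \eqref{eq:count} gives (i).

\emph{The kernel.} The zero summand acts on the orthogonal complement of all the vectors $\phi_{a_j}$. This is the space of functions in the Hardy space that vanish at the distinct points $r_j=(1-a_j)/(1+a_j)$. By Proposition~\ref{pro:step}(b),
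\[\sum_j(1-|r_j|)\leqslant2\sum_j\min(a_j,1/a_j)<\infty.\]
So the Blaschke condition holds, and this space is infinite-dimensional.

If $0$ lies in the closure of $\Lambda$, we can proceed differently. At an odd step use the first unused entry of the merged sequence, as above. At an even step $i$, take the number $\delta$ corresponding to $\Sigma^{(i-1)}$ and $\eps_i$. Only finitely many lists have been started, so there is an untouched one with $|\lambda|<\delta$. Use its first entry and the last part of Proposition~\ref{pro:step}. Every entry is eventually used, and the order within each list is kept. Now infinitely many exponents lie in $[1,2]$. So the points $r_j$ accumulate inside the unit disc, and the zero summand is absent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ker} and Theorem~\ref{thm:nec} show that (i) implies (ii). Assume (ii). The numbers $w_k(T,\lambda)$, $\lambda\neq0$, form a Jordan datum. If $\NN(T)$ is trivial, then $(\alpha)$ forces the eigenvalues of $T$ to accumulate at $0$. So in all cases Theorem~\ref{thm:data} provides an operator $\Gamma$ of the form \eqref{eq:form}, with this datum and with $\dim\NN(\Gamma)=\dim\NN(T)$.

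The numbers $w_k(T,\lambda)$ with $k\geqslant2$ are finite, and only finitely many of them are non-zero. By $(\beta)$, $T$ has no block of size greater than one at $0$. Thus $T$ and $\Gamma$ are both similar to the orthogonal sum of the same finite Jordan matrix and the same diagonal operator. If $T$ is diagonal, all the cells have size one, and $0\oplus\bigoplus B_i$ is unitarily equivalent to $T$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Necessity is Theorem~\ref{thm:nec}. Conversely, the operator \eqref{eq:form} differs by a trace class operator from a diagonal operator whose non-zero entries are the eigenvalues of $T$, repeated according to algebraic multiplicity. These tend to zero if there are infinitely many of them. By Weyl's inequality they are $p$-summable if $T\in\mathfrak S_p$.
\end{proof}

\begin{Exm}
Algebraic and geometric multiplicities alone do not decide the problem. Let $J_n$ be the Jordan block of size $n$ at $1$, and let $0$ act on $\ell_2$. The operators
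\[J_3\oplus J_1\oplus(-J_1)\oplus(-J_1)\oplus0\qquad\text{and}\qquad J_2\oplus J_2\oplus(-J_1)\oplus(-J_1)\oplus0\]
have the same eigenvalues, with the same multiplicities of both kinds. The first is similar to a Hankel operator. The second is not, since it has $w_2=2$ at $1$ and $w_2=0$ at $-1$.
\end{Exm}

Theorem~\ref{thm:nec} holds without any assumption on the ascent, but our construction needs the largest block at each eigenvalue to come first. This leaves the following open.

\begin{Cnj}
The equivalence of \textup{(i)} and \textup{(ii)} in Theorem~\ref{thm:data} remains true if the sequences $(w_k(\lambda))_{k\geqslant1}$ are not required to be eventually zero.
\end{Cnj}

\section{Continuous spectrum}

Throughout this section $T$ is a normal operator on $H$ and $\Gamma=WTW^{-1}$ is a Hankel operator. We keep the notation of Lemma~\ref{lem:comm}.

We will need Poltoratski's theorem \cite{pol}. Let $\rho$ be a finite positive measure on the real line with singular part $\rho_s$, and for $g\in L^1(\rho)$ put $m_g(z)=\int g(s)(s-z)^{-1}\,d\rho(s)$. Then, for $\rho_s$-almost every $t$,
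\begin{equation}\label{eq:pol}
|m_1(t+i\eta)|\to\infty,\qquad \frac{m_g(t+i\eta)}{m_1(t+i\eta)}\to g(t)\qquad(\eta\downarrow0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cont}\textup{(I)}]
By Lemma~\ref{lem:ker} and the theorem of \cite{mpt}, only the condition on multiplicities needs to be checked. Represent $T$ as multiplication by $t$ on $\int^\oplus H_t\,d\rho(t)$, where $\rho$ is finite and invariant under $t\mapsto-t$, and $\nu(t)=\dim H_t$ may vanish. Take $r=0$ and omit this index. Define $f_*,p_*\in H$ by $(Wx,f)=\scal x{f_*}$ and $(Wx,p)=\scal x{p_*}$.

Fix $x,y\in H$, and let $G=(T-z)^{-1}$ for non-real $z$. We compute $(FWGx,WGy)$ in two ways, from the definition of $F$ and from $F=(\Gamma-z)C-C(\Gamma-z)$. This gives
\[\scal{Gx}{p_*}\scal{Gy}{f_*}-\scal{Gx}{f_*}\scal{Gy}{p_*}=(CWGx,Wy)-(CWx,WGy).\]
Each of the four factors on the left has the form $m_g(z)$ with $g\in L^1(\rho)$, and so does the right-hand side. Divide by $m_1(z)^2$ and use \eqref{eq:pol}. For $\rho_s$-almost every $t$ we obtain
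\[\scal{x(t)}{p_*(t)}\scal{y(t)}{f_*(t)}=\scal{x(t)}{f_*(t)}\scal{y(t)}{p_*(t)}.\]
Letting $x$ and $y$ run over a countable dense set, we see that $f_*(t)$ and $p_*(t)$ are linearly dependent $\rho_s$-almost everywhere.

Let $H_0$ consist of all $x$ such that $x(t)$ is orthogonal to $f_*(t)$ and $p_*(t)$ almost everywhere. This space reduces $T$. The multiplicity of $T|H_0$ is at least $\nu-2$ $\rho$-almost everywhere, and at least $\nu-1$ $\rho_s$-almost everywhere. Since $FW$ vanishes on $H_0$, Lemma~\ref{lem:comm} shows that the one-to-one operator $W^{-1}DW|H_0$ intertwines $T|H_0$ with $-T$. The isometric factor in its polar decomposition does the same. So the multiplicity of $T|H_0$ at $t$ is at most $\nu(-t)$ almost everywhere. As $\rho$ is symmetric, the required two-sided bounds follow.
\end{proof}

The next argument uses the idea of Voiculescu's quasicentral modulus \cite{voi}: an approximate unit whose commutators are bounded in trace norm restricts the size of a spectral measure.

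\begin{proof}[Proof of Theorem~\ref{thm:cont}\textup{(II)}]
Note that $0\notin E$. Let $\Pi$ be the Riesz idempotent of $\Gamma$ corresponding to $E$, and let $\Gamma_E=\Gamma|\RR(\Pi)$. By Lemma~\ref{lem:comm}, the operator $Z=D_0|\RR(\Pi)$ satisfies $\Gamma Z+Z\Gamma_E=-F_0|\RR(\Pi)$. The spectra of $\Gamma$ and $-\Gamma_E$ are disjoint. So, by Rosenblum's theorem \cite{ros}, $Z$ is a contour integral of the right-hand side multiplied on both sides by resolvents. Hence $D_0\Pi$ is of trace class.

For $0<r<1$ put $G_r=\frac14(C_{-r}-C_r)$. It is the Toeplitz operator with symbol
\[\frac12\operatorname{Re}\Bigl(\frac{\zeta+r}{1+r\zeta}-\frac{\zeta-r}{1-r\zeta}\Bigr)\qquad(|\zeta|=1).\]
As $r\to1$, these symbols tend to $1$ boundedly and almost everywhere, so $G_r\to I$ strongly. Each symbol is smooth and vanishes at $\pm1$, so it equals $\chi_r(\zeta)(\zeta-\bar\zeta)$ with $\chi_r$ bounded. Let $T_{\chi_r}$ be the Toeplitz operator with symbol $\chi_r$. Then $G_r-T_{\chi_r}D_0$ has rank at most one, and hence $G_r\Pi$ is of trace class. Moreover, $\|\Gamma G_r-G_r\Gamma\|_1\leqslant\|\Gamma\|$ by Lemma~\ref{lem:comm}.

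Let $M$ be multiplication by $z$ on $L^2(\sigma)$. By the spectral theorem there is an isometry $J\colon L^2(\sigma)\to H$ with $TJ=JM$ and $J^*T=MJ^*$. The range of $WJ$ lies in $\RR(\Pi)$. So the operators $G_r'=J^*W^{-1}G_rWJ$ are of trace class. They are uniformly bounded and tend to $I$ strongly, and $\|G_r'M-MG_r'\|_1\leqslant c$ for a constant $c$. Therefore, for every bounded $K$ such that $MK-KM$ has finite rank,
\begin{equation}\label{eq:tr}
|\tr(MK-KM)|=\lim_{r\to1}\bigl|\tr\bigl((G_r'M-MG_r')K\bigr)\bigr|\leqslant c\|K\|.
\end{equation}

Suppose now that the double integral in the theorem is finite. Then $\sigma$ has no atoms. By Egorov's theorem there is a Borel set $\Omega$ with $\sigma(\Omega)>0$ such that
\[\omega(\eta):=\sup_{z\in\Omega}\int_{|z-\zeta|<\eta}\frac{d\sigma(\zeta)}{|z-\zeta|}\to0\qquad(\eta\to0).\]
Divide $\Omega$ into finitely many Borel sets $\Omega_j$ of diameter less than $\eta$. Let $K$ be the integral operator whose kernel is $1/(z-\zeta)$ on $\bigcup_j\Omega_j\times\Omega_j$ and zero elsewhere. The Schur test gives $\|K\|\leqslant\omega(\eta)$. The kernel of $MK-KM$ is the indicator function of $\bigcup_j\Omega_j\times\Omega_j$, so this operator has finite rank and trace $\sigma(\Omega)$. For small $\eta$ this contradicts \eqref{eq:tr}.

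Finally, area measure restricted to a bounded set gives a finite double integral. This proves the last claim.
\end{proof}

\begin{Exm}\label{exm:disc}
Let $E$ be the disc $|z-2|\leqslant1$, and let $0$ act on $\ell_2$. Let $T_1$ be a diagonal operator whose eigenvalues are simple and dense in $E$. Let $T_2$ be multiplication by $z$ on $L^2(E)$ with respect to area. The normal operators $0\oplus T_1$ and $0\oplus T_2$ have the same spectrum and the same kernel, and both have multiplicity one away from $0$. The first is similar to a Hankel operator by Theorem~\ref{thm:main}. The second is not, by Theorem~\ref{thm:cont}.
\end{Exm}

\end{document}
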